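\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\DeclareMathOperator{\so}{so}
\DeclareMathOperator{\spn}{span}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\cat}{{}^\frown}
\setlist[enumerate,1]{label={\rm(\arabic*)},ref={(\arabic*)}}
\title{Sequential order and completeness\\ in topological vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Assuming $\diamondsuit$, we construct for every countable ordinal
$\alpha\geq1$ a nonmetrizable complete Baire Montel space that is
sequential of order exactly $\alpha$. Assuming only CH, we obtain complete
topological vector spaces of countable dimension with the same sequential
orders. For $\alpha=1$ this gives a complete Fr\'echet--Urysohn space that
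is not Baire. Thus ZFC decides neither the locally convex case of Nyikos's
problem on sequential order nor two problems of Gabriyelyan, Osipov and
Reznichenko.
\end{abstract}

\section{Introduction}
In the sequential locally convex spaces that occur in analysis, taking
limits of sequences produces closures either in one step or in $\omega_1$
steps. K\k akol and Saxon~\cite{KS} proved that a sequential $(LM)$-space
is metrizable or a Montel $(DF)$-space, and nonmetrizable spaces of the
second kind have sequential order $\omega_1$ (see~\cite{S3}).
Fremlin~\cite{Fr} established the same alternative between $1$ and
$\omega_1$ for the spaces $C_p(X)$. Nyikos~\cite{Ny} asked in 1981 whether
a sequential topological group can have an order strictly between these
two values. Shibakov showed that under CH there are countable groups of
every order~\cite{S2}, and that consistently no group has an intermediate
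order~\cite{S1}. Later examples, all of them boolean, include an uncountable
group in a Cohen extension~\cite{S4} and countably compact groups under
$\diamondsuit$~\cite{SS}. As far as we know, the question has remained open
for locally convex spaces, and even for general topological vector spaces.

A second problem concerns spaces of order $1$, that is, Fr\'echet--Urysohn
spaces. K\k akol and S\'anchez Ruiz extended the Baire category theorem to
all sequentially complete Fr\'echet--Urysohn locally convex spaces
(see~\cite[Theorem~1.6]{GOR}). Gabriyelyan, Osipov and Reznichenko ask
whether local convexity can be dropped, and whether every sequentially
complete Fr\'echet--Urysohn topological vector space has the summability
property $(K)$ \cite[Problems~3.5 and~2.7]{GOR}. They observe that both
answers are positive in the model of Hru\v s\'ak and
Ramos-Garc\'\i a~\cite{HRG}, where separable Fr\'echet--Urysohn groups are
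metrizable.

We show that all of these questions are independent of ZFC
(Theorem~\ref{indep}). Under CH every countable order $\alpha\geq1$ is
realized by a complete space of countable dimension (Theorem~\ref{small}).
Such a space is meager in itself. Under $\diamondsuit$ each of these orders
is realized by a separable nonmetrizable locally convex space that is
complete, Montel and Baire (Theorem~\ref{convex}). In particular, a
sequential Baire locally convex space need not be Fr\'echet--Urysohn.

The general scheme is due to Shibakov (see~\cite{S2} and
\cite[Section~4]{S4}). One squeezes the topology between decreasing
$k_\omega$ topologies and increasing first countable ones, adding
convergent sequences that are independent of the earlier compact sets. The
enlargement of the space inside its completions, and the refinement used
in Lemma~\ref{free}, have boolean prototypes in~\cite{SS}. The new
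difficulty in the locally convex case is that a null sequence brings along
its closed convex hull, and the span of that hull already has order
$\omega_1$ in the $k_\omega$ topology. We make all closed spans of compact
sets Fr\'echet--Urysohn, and keep them almost disjoint from fixed cones
that carry the sequential order. Completeness comes from
Lemma~\ref{kill}.

\section{Notation and basic lemmas}
We refer to~\cite{Ku} for set theory and to~\cite{Ja} for topological
vector spaces. Scalars are real, vector topologies are Hausdorff, a
\emph{neighborhood} is a neighborhood of $0$, and $\widehat X$ is the
completion of $X$. If $Y$ is a closed linear subspace and $G$ is finite
dimensional, then $Y+G$ is closed, and it is isomorphic to $Y\times G$ when
$Y\cap G=\{0\}$. A \emph{Montel space} is a barrelled locally convex space
whose bounded sets are relatively compact. A space has \emph{property
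$(K)$} if each null sequence has a subsequence whose series converges.
A countable union of compact metrizable subspaces is hereditarily
separable and hereditarily Lindel\"of.

For a subset $A$ of a topological space $X$ put $[A]_0=A$, let
$[A]_{\beta+1}$ consist of the limits of sequences in $[A]_\beta$, and take
unions at limit ordinals. The space is \emph{sequential} if
$\overline A=[A]_{\omega_1}$ for all $A$. Its \emph{sequential order}
$\so(X)$ is then the least $\beta$ such that $\overline A=[A]_\beta$ for
all $A$. The space is \emph{Fr\'echet--Urysohn} if $\so(X)\leq1$.

Let $G$ be a vector space with a finite or countable basis $\{b_i\}$. In
the \emph{finite topology} of $G$ a set is closed when its trace on each
finite dimensional subspace is closed. This is the finest vector topology
on $G$. It is sequential, its convergent sequences have finite dimensional
spans, and the sets $\{\sum t_ib_i:|t_i|\leq\varepsilon_i\}$, with all
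$\varepsilon_i>0$, form a base of neighborhoods.

Let $\varphi$ be the vector space with basis
$\{e_u:u\in\omega^{<\omega}\}$, and put $R_u=\spn\{e_v:v\subseteq u\}$. A
\emph{tree} is a nonempty subset of $\omega^{<\omega}$ closed under initial
segments. In a well founded tree the rank of a node is
$h(u)=\sup\{h(t)+1:t\supsetneq u\}$. Put $T(0)=\{\varnothing\}$. For
$0<\beta<\omega_1$ fix a nondecreasing sequence of ordinals $\beta_l$ with
$\sup_l(\beta_l+1)=\beta$ and put
$$
T(\beta)=\{\varnothing\}\cup\{\langle l\rangle\cat u:l\in\omega,\ u\in T(\beta_l)\}.
$$
The root of $T(\beta)$ has rank $\beta$.

\emph{Fix $1\leq\alpha<\omega_1$ for the rest of the paper.} If
$\alpha=\beta+1$, let $T=T_n=T(\beta)$ for all $n\in\omega$. If $\alpha$ is
a limit, let $T=T(\alpha)$ and let $T_n$ consist of $\varnothing$ and the
$u\in T$ with $u(0)\leq n$. In both cases the root of $T_n$ has rank less
than $\alpha$. Define
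$$
C_n=\bigcup_{u\in T_n}R_u.
$$
These sets increase with $n$ and are closed under multiplication by
scalars. They contain copies of test spaces of the kind introduced by
Arhangel'skii and Franklin~\cite{AF}, which gives a lower bound for the
order.

\begin{lemma}\label{lower}
Let $E\supseteq\varphi$ be a topological vector space. Suppose that every
convergent sequence contained in some $C_n$ has a subsequence with a finite
dimensional span. Then for each $\beta<\alpha$ there is an $A\subseteq E$
with $[A]_\beta\neq\overline A$.
\end{lemma}
\begin{proof}
Let $h$ be the rank function of $T$. Choose $v\in T$ with $h(v)\geq\beta$
so that $S=\{u\in T:u\supseteq v\}$ lies in a single $T_n$. Define distinct
points by $y_\varnothing=0$ and $y_{u\cat l}=y_u+2^{-l}e_u$, and put
$$
Z=\{y_v\}\cup\{y_{u\cat l}:u\in S,\ l\in\omega\},\qquad
A=\{y_{u\cat l}:u\in S,\ h(u)=0,\ l\in\omega\}.
$$
Then $Z\subseteq C_n$, and $Z\subseteq\overline A$ by induction on rank. A
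finite dimensional subspace contains points $y_{u\cat l}$ for only finitely
many $u$. Hence each convergent sequence in $Z$ has a subsequence that is
either constant or of the form $y_{u\cat l_k}\to y_u$ with $l_k\to\infty$.
In particular $[A]_\eta\subseteq Z$ for all $\eta$.

We check by induction on $h(u)$ that $y_u\notin[A]_{h(u)}$ for $u\in S$.
This is clear if $h(u)=0$. Otherwise let $\eta$ be least with
$y_u\in[A]_{\eta+1}$. Then $y_{u\cat l}\in[A]_\eta$, and so
$\eta\geq h(u\cat l)+1$, for infinitely many $l$. These ranks are
nondecreasing in $l$, so $\eta\geq h(u)$. Thus
$y_v\in\overline A\setminus[A]_\beta$.
\end{proof}

Since $\alpha$ was arbitrary, this includes the known fact that the finite
topology of $\varphi$ has order $\omega_1$.

Call a linear subspace $Y$ of a vector space containing $\varphi$
\emph{thin} if $Y\cap C_n$ has a finite dimensional span for every $n$.
(For $\alpha=1$ every subspace is thin.) If $m$ is a tree, let $t\wedge m$
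be the longest initial segment of $t$ that belongs to $m$.

\begin{lemma}\label{trace}
Let $Y\subseteq Y'$ be thin subspaces and $n\in\omega$. There is a finite
tree $m\subseteq T_n$ such that $Y'\cap(Y+R_t)\subseteq Y+R_{t\wedge m}$
for all $t\in T_n$. Consequently
$Y'\cap(Y+C_n)=Y'\cap\bigcup_{u\in m}(Y+R_u)$.
\end{lemma}
\begin{proof}
Choose $m$ with $Y'\cap C_n\subseteq\spn\{e_u:u\in m\}$. If $y\in Y$,
$c\in R_t$ and $y+c\in Y'$, then
$c\in Y'\cap R_t\subseteq R_{t\wedge m}$.
\end{proof}

The stages of both constructions have the following form.

\begin{definition}
Let $X\supseteq\varphi$ be a vector space, $\sigma$ a metrizable vector
topology on $X$, and $\K$ a countable family of nonempty balanced compact
subsets of $(X,\sigma)$. Let $\tau$ be the topology in which a set is
closed when its trace on each $K\in\K$ is closed in $\sigma$. The triple
$P=(X,\sigma,\K)$ is an \emph{approximation} if
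\begin{enumerate}[series=cond]
\item\label{a.cover} $\K$ covers $X$ and is closed under finite sums;
\item\label{a.dense} $\varphi$ is dense in $(X,\tau)$;
\item\label{a.thin} for every $K\in\K$ the $\sigma$-closure $Y(K)$ of
$\spn K$ is thin.
\end{enumerate}
It is \emph{small} if $X=\varphi$. It is \emph{convex} if $\sigma$ is
locally convex and all $K\in\K$ are convex. An approximation
$P'=(X',\sigma',\K')$ \emph{extends} $P$ if $X$ is a linear subspace of
$X'$, $\K\subseteq\K'$, and $\sigma'$ induces on $X$ a topology finer than
$\sigma$. It is a \emph{refinement} of $P$ if in addition $X'=X$ and
$\K'=\K$.
\end{definition}

We always work either with small approximations only or with convex ones
only, and extensions are understood to be of the same kind. Both
constructions start from the approximation $P_0$ in which $X=\varphi$, the
topology comes from the Euclidean norm, and $\K$ consists of the finite
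sums of the segments $[-1,1]e_u$. Note that by~\ref{a.cover} the sum of
$Y(K)$ and a finite dimensional subspace lies in some $Y(K')$.

Given an approximation, fix $K_n\in\K$ so that $K_n+K_n\subseteq K_{n+1}$
and every member of $\K$ lies in some $K_n$. Then
$\sum_{i<n}K_i\subseteq K_n$. For a sequence $\vec V$ of closed balanced
$\sigma$-neighborhoods $V_n$ put
$$
W(\vec V)=\bigcup_{N\in\omega}\sum_{n\leq N}(K_n\cap V_n).
$$
In the convex case we take the $V_n$ convex, so that $W(\vec V)$ is convex.
The next lemma is the familiar description of a mixed topology
(compare~\cite{Wi}).

\begin{lemma}\label{mixed}
The topology $\tau$ is a vector topology, and the sets $W(\vec V)$ form a
base of its neighborhoods. One of these sets is precompact in $\sigma$.
\end{lemma}
\begin{proof}
The sets $W(\vec V)$ form a filter base and are balanced and absorbing. If
$V'_n+V'_n\subseteq V_{n+1}$ for all $n$, then
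$W(\vec V')+W(\vec V')\subseteq W(\vec V)$. So they define a vector
topology $\tau^*$, clearly finer than $\sigma$. For $x\in K_n$ we have
$K_n\cap(x+V_{n+1})\subseteq x+W(\vec V)$. Thus $\tau^*$ agrees with
$\sigma$ on each $K_n$, and $\tau^*\subseteq\tau$.

Conversely, $\tau$ is translation invariant by~\ref{a.cover}. Let $D$ be
$\tau$-closed with $0\notin D$. If the compact set
$S=\sum_{n<N}(K_n\cap V_n)$ misses $D$, choose $V_N$ so that $S+V_N$ misses
the compact set $D\cap K_{N+1}$. Then $S+(K_N\cap V_N)$ misses $D$. This
recursion gives a $W(\vec V)$ disjoint from $D$, so $\tau=\tau^*$.

Finally, if the $V_n$ form a base with $V_{n+1}+V_{n+1}\subseteq V_n$, then
$W(\vec V)\subseteq K_{N+1}+V_N$ for every $N$, so $W(\vec V)$ is
precompact.
\end{proof}

Every metrizable vector topology $\sigma'$ with
$\sigma\subseteq\sigma'\subseteq\tau$ defines a refinement, since $\tau$
does not change and the spaces $Y(K)$ can only shrink. By
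Lemma~\ref{mixed}, any countably many $\tau$-neighborhoods are
neighborhoods in some such $\sigma'$, and $\sigma'$ can be taken locally
convex in the convex case. Refinements can remove points from the
completion.

\begin{lemma}\label{kill}
Let $P$ be an approximation, $Z$ a complete metrizable topological vector
space, $j:(X,\sigma)\to Z$ a continuous linear map, and
$y\in Z\setminus j(X)$. There is a refinement $(X,\sigma',\K)$ such that
the continuous extension of $j$ to the completion of $(X,\sigma')$ omits
$y$.
\end{lemma}
\begin{proof}
Let $d$ be an invariant metric for $Z$. The numbers
$\varepsilon_n=d(y,j(K_{n+1}))$ are positive and nonincreasing. Choose
$V_n$ so that $d(0,j(v))\leq2^{-n-2}\varepsilon_n$ for $v\in V_n$, and put
$W=W(\vec V)$. If $x\in K_k$, every point of $x+W$ belongs to
$K_{k+1}+V_k+\dots+V_N$ for some $N$. Therefore
$d(y,j(x+W))\geq\varepsilon_k/2$.

Take a refinement in which $W$ is a neighborhood. The closure of $W$ in the
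new completion is a neighborhood there. So each point $z$ of that
completion lies in the closure of $x+W$ for some $x\in X$, and
$j(z)\neq y$.
\end{proof}

The last two lemmas of this section add convergent sequences.

\begin{lemma}\label{add}
Let $P$ be an approximation and let $\langle x_l\rangle$ be a $\sigma$-null
sequence or, in the convex case, any $\sigma$-Cauchy sequence. Suppose that
the $\sigma$-closed span of $K\cup\{x_l:l\in\omega\}$ is thin for every
$K\in\K$. Then $P$ has an extension $P'$ in which $\langle x_l\rangle$ is
$\tau'$-convergent. The thinness hypothesis holds whenever the sequence
lies in a single $Y(K)$.
\end{lemma}
\begin{proof}
In the small case let $L=\{tx_l:|t|\leq1,\ l\in\omega\}$. In the convex
case let $L$ be the closed absolutely convex hull of the sequence in
$\widehat X$. Either way $L$ is compact and balanced, and $L\cap X$ is
dense in $L$. Let $X'=X+\spn L$ with the topology $\sigma'$ inherited from
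$\widehat X$. Let $\K'$ consist of the sets $K+L+\dots+L$, where $K\in\K$
and there are zero or more summands $L$.

Condition~\ref{a.cover} is clear. A $\tau'$-closed set containing $\varphi$
contains $X$, and $X$ meets each member of $\K'$ in a dense subset. This
gives~\ref{a.dense}. The trace on $X$ of the closed span of
$K+L+\dots+L$ lies in the $\sigma$-closed span of
$K\cup\{x_l:l\in\omega\}$. Since $C_n\subseteq X$, this gives~\ref{a.thin}.
The sequence converges inside $L$, and hence in $\tau'$. The last assertion
follows from $Y(K)+Y(K')\subseteq Y(K+K')$.
\end{proof}

\begin{lemma}\label{free}
Let $P$ be an approximation and $F_l\subseteq X$ for $l\in\omega$. Suppose
that $0$ is in the $\sigma$-closure of $F_l\setminus(Y(K)+C_n)$ for all
$l,n\in\omega$ and $K\in\K$. Then $P$ has an extension $P'$ in which some
sequence of points $x_l\in F_l$ is $\tau'$-convergent.
\end{lemma}
\begin{proof}
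Choose recursively a $\sigma$-null sequence with
$$
x_l\in F_l\setminus\bigl(Y(K_l)+\spn\{x_k:k<l\}+C_l\bigr).
$$
Fix $K\in\K$ and put $N_K=Y(K)+\spn\{x_l:l\in\omega\}$ and
$N_K^i=Y(K)+\spn\{x_l:l<i\}$. Whenever $K\subseteq K_i$ we have
$$
N_K\cap(Y(K_i)+C_i)\subseteq N_K^i.
$$
Indeed, suppose that $y+\sum_{k\leq l}t_kx_k\in Y(K_i)+C_i$, where
$y\in Y(K)$, $l\geq i$ and $t_l\neq0$. Solving for $x_l$ contradicts the
choice of $x_l$. Each $N_K^i$ is $\sigma$-closed and thin. The displayed
inclusion, applied to $K_i$ and to $C_i$, shows that $N_K$ is $\tau$-closed
and thin.

For $x\notin N_K$ choose a balanced $\tau$-neighborhood $U_x$ with
$x\notin N_K+U_x+U_x$. Countably many of the sets $x+U_x$ cover
$X\setminus N_K$. Put the corresponding $U_x$, for all $K$, into a
countable family $\U$ of balanced $\tau$-neighborhoods such that every
$U\in\U$ contains $U'+U'$ for some $U'\in\U$. In the convex case take all
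these sets convex. Let $\sigma'$ be the vector topology generated by
$\sigma$ and the neighborhoods $N_K+U$, where $K\in\K$ and $U\in\U$. This
is a refinement in which every $N_K$ is closed. The new generators contain
all the $x_l$, so the sequence is still null. Now apply Lemma~\ref{add} to
this refinement.
\end{proof}

\section{Towers of approximations}
If $P'$ extends $P$, the identity of $\varphi$ extends to a continuous
linear map from the completion of $(X',\sigma')$ to that of $(X,\sigma)$.
By density this map fixes the points of $X$, and such maps commute along a
chain of extensions. For a chain of approximations
$P_\xi=(X_\xi,\sigma_\xi,\K_\xi)$ we write $j_\xi$ for each of these maps
into $\widehat X_\xi$. The symbols $\tau_\xi$ and $Y_\xi(K)$ refer to
$P_\xi$.

Let $\delta\leq\omega_1$ be a limit ordinal. The \emph{limit} of a chain
$\langle P_\xi:\xi<\delta\rangle$ consists of
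$X_\delta=\bigcup_\xi X_\xi$, the family $\K_\delta=\bigcup_\xi\K_\xi$, and
the coarsest topology $\sigma_\delta$ that makes all
$j_\xi:X_\delta\to\widehat X_\xi$ continuous. On $X_\xi$ this topology is
finer than $\sigma_\xi$. Each $K\in\K_\delta$ keeps its compact metrizable
topology, because it does so at every stage of the chain. It follows that
$\sigma_\delta$ is Hausdorff and that \ref{a.cover}--\ref{a.thin} hold for
the limit. So for countable $\delta$ the limit is an approximation that
extends every $P_\xi$. The maps $j_\xi$ embed $\widehat X_\delta$ in
$\prod_{\xi<\delta}\widehat X_\xi$.

A \emph{tower} is a chain $\langle P_\gamma:\gamma<\omega_1\rangle$ that
starts with $P_0$ and takes limits at limit ordinals. From now on $E$ is
the limit space of a tower, $\K=\bigcup_\gamma\K_\gamma$, and $Y(K)$ is the
closed span of $K$ in $E$. Each $Y(K)$ is separable and thin, and $\varphi$
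is dense in $E$. The topology that $E$ induces on $X_\gamma$ lies between
$\sigma_\gamma$ and $\tau_\gamma$.

Suppose that countable sets $F^\delta_l$ are given for all limit
$\delta<\omega_1$ and all $l\in\omega$. Say that a sequence
$\langle F_l\rangle$ of subsets of $E$ is \emph{guessed} if there is a
countable $M\prec H(\theta)$, with $\theta$ large and regular, that
contains the tower, $\langle T_n\rangle$ and $\langle F_l\rangle$, and
satisfies $F_l\cap M=F_l^\delta$ for all $l$, where
$\delta=M\cap\omega_1$. For such an $M$ we have $\K\cap M=\K_\delta$ and
$E\cap M\subseteq X_\delta$. Moreover, the sets $U\cap X_\delta$, where
$U\in M$ is a neighborhood in $E$, form a base of
$\sigma_\delta$-neighborhoods.

Throughout this section we assume the following.
\begin{enumerate}[resume=cond]
\item\label{t.sep} For every countable $D\subseteq E$ there are arbitrarily
large $\gamma$ such that either $0$ is in the $\tau_\gamma$-closure of $D$
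or $0$ is not in the $\sigma_{\gamma+1}$-closure of $D$.
\item\label{t.add} If $\delta$ is a limit and $P_\delta$ has an extension
$P'$ in which some sequence of points $x_l\in F_l^\delta\cap X_\delta$ is
$\tau'$-convergent, then $P_{\delta+1}$ is such an extension.
\item\label{t.guess} Every nonempty $A\subseteq E$ has a dense subset $A'$
such that the sequence $\langle(l+1)A':l\in\omega\rangle$ of its scalar
multiples is guessed.
\end{enumerate}

\begin{lemma}\label{closed}
A separable subset of $E$ with closed traces on all $K\in\K$ is closed.
Every convergent sequence in $E$ has a subsequence inside some $K\in\K$.
All the sets $Y(K)+C_n$ are closed.
\end{lemma}
\begin{proof}
Let $F$ be such a subset, $D\subseteq F$ countable and dense, and
$x\notin F$. Apply~\ref{t.sep} to $D-x$, with $\gamma$ so large that
$D\cup\{x\}\subseteq X_\gamma$. Since $F\cap X_\gamma$ is
$\tau_\gamma$-closed, the second alternative holds. So
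$x\notin\overline D=\overline F$.

If $x_k\to x$ and each $K$ contains $x_k$ for only finitely many $k$, then
$\{x_k:k\in\omega\}\setminus\{x\}$ is closed by the first assertion, which
is impossible. Finally, $Y(K)+C_n$ is separable, and its trace on each
$K'\supseteq K$ is closed by Lemma~\ref{trace}.
\end{proof}

\begin{lemma}\label{select}
Let $\langle F_l\rangle$ be guessed. Suppose that either
\begin{enumerate}[label={\rm(\alph*)}]
\item all $F_l$ lie in a single $Y(K)$ and $0\in\overline{F_l}$ for every
$l$, or
\item $0\in\overline{F_l\setminus(Y(K)+C_n)}$ for all $l$, $n$ and $K$.
\end{enumerate}
Then some sequence of points $x_l\in F_l$ converges in $E$.
\end{lemma}
\begin{proof}
Let $M$ and $\delta$ witness the guess. It suffices to verify the
hypothesis of~\ref{t.add}. In case (a) we may take $K\in M$. Then
$F^\delta_l\subseteq Y(K)\cap X_\delta\subseteq Y_\delta(K)$, and by
elementarity $0$ is in the $\sigma_\delta$-closure of each $F^\delta_l$.
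Choose a $\sigma_\delta$-null sequence of points $x_l\in F_l^\delta$ and
apply Lemma~\ref{add}.

In case (b) fix $l,n\in\omega$, a set $K\in\K_\delta$, and a neighborhood
$U\in M$. There is an $x\in M\cap F_l\cap U$ outside the closed set
$Y(K)+C_n$. By elementarity there is a neighborhood $U'\in M$ such that
$x+U'$ misses $\spn K+C_n$. So $x$ is outside the $\sigma_\delta$-closure
of $\spn K+C_n$, and this closure contains $Y_\delta(K)+C_n$. Hence
Lemma~\ref{free} applies to $P_\delta$ and the sets $F^\delta_l$.
\end{proof}

\begin{lemma}\label{dich}
Each $Y(K)$ is Fr\'echet--Urysohn. If $A\subseteq E$ and
$x\in\overline A$, then either $x\in[A]_1$ or
$x\in\overline{A\cap(Y(K)+C_n)}$ for some $K$ and $n$.
\end{lemma}
\begin{proof}
By translating, and enlarging $K$ to include $x$, we reduce both assertions
to the case $x=0\in\overline A$. Let $A'$ be as in~\ref{t.guess} and put
$F_l=(l+1)A'$. If $A\subseteq Y(K)$, case (a) of Lemma~\ref{select}
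applies. If $0\notin\overline{A\cap(Y(K)+C_n)}$ for all $K$ and $n$, case
(b) applies, because $Y(K)+C_n$ is closed under multiplication by scalars.
Either way there are $a_l\in A$ such that $\langle(l+1)a_l\rangle$
converges. Then $a_l\to0$.
\end{proof}

\begin{lemma}\label{order}
If all the subspaces $Y(K)+C_n$ are sequential, then $E$ is sequential and
$\so(E)=\alpha$.
\end{lemma}
\begin{proof}
By Lemma~\ref{closed} and thinness, Lemma~\ref{lower} applies to $E$. It
remains to prove that $\overline A=[A]_\alpha$ for every $A$. By
Lemma~\ref{dich} we may assume that $A\subseteq Y+C_n$, where $Y=Y(K)$.
Let $h$ be the rank function of $T_n$. By recursion on $h(u)$ define
$$
B_u=\overline{(Y+R_u)\cap\Bigl(A\cup\bigcup\{B_t:t\in T_n,\ t\supsetneq u\}\Bigr)}
\qquad(u\in T_n).
$$
The space $Y+R_u$ is closed, and it is Fr\'echet--Urysohn because it lies
in some $Y(K')$. So $B_u\subseteq Y+R_u$, and induction gives
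$B_u\subseteq[A]_{h(u)+1}$. Thus $B=\bigcup_uB_u$ satisfies
$A\subseteq B\subseteq[A]_\alpha$.

Let $x_k\in B_{t_k}$ and $x_k\to x$. After passing to a subsequence, all
$x_k$ lie in some $K'\supseteq K$. Apply Lemma~\ref{trace} to
$Y\subseteq Y(K')$. After passing to a further subsequence, $t_k\wedge m$
is a fixed node $u$, so that $x_k\in Y+R_u$ and $t_k\supseteq u$ for all
$k$. Whether $t_k=u$ or $t_k\supsetneq u$, we get $x_k\in B_u$. Hence
$x\in B_u$. So $B$ is sequentially closed in the closed sequential subspace
$Y+C_n$, and therefore closed.
\end{proof}

\section{Spaces of countable dimension}
In this section we assume CH and use small approximations.

List the triples $(D,\xi,s)$, where $D\subseteq\varphi$ is countable,
$\xi<\omega_1$ and $s\in\varphi^\omega$, as
$(D_\gamma,\xi_\gamma,s_\gamma)$ for successor $\gamma<\omega_1$. Do this
so that $\xi_\gamma\leq\gamma$ and each triple appears uncountably often.
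Split the limit ordinals into $\omega_1$ stationary sets, and use them to
choose the $F_l^\delta$ so that every sequence of countable subsets of
$\varphi$ equals $\langle F^\delta_l\rangle$ for stationarily many
$\delta$.

Build a tower as follows. At a limit $\delta$ choose $P_{\delta+1}$
according to~\ref{t.add}. At a successor $\gamma$ use Lemmas~\ref{mixed}
and~\ref{kill} to choose a refinement $P_{\gamma+1}$ such that
\begin{enumerate}[resume=cond]
\item\label{s.sep} if $0$ is not in the $\tau_\gamma$-closure of
$D_\gamma$, then it is not in the $\sigma_{\gamma+1}$-closure of
$D_\gamma$;
\item\label{s.kill} if $s_\gamma$ converges in $\widehat X_{\xi_\gamma}$
to a point $y\notin\varphi$, then
$y\notin j_{\xi_\gamma}(\widehat X_{\gamma+1})$.
\end{enumerate}
Whenever nothing is required, repeat the previous approximation.

Condition~\ref{t.sep} follows from~\ref{s.sep}. The limit $E$ has
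underlying space $\varphi$, so it is hereditarily separable. Every sequence
of countable subsets of $E$ is guessed, and~\ref{t.guess} follows. A
sequentially closed set has closed traces on the metrizable compact sets
$K\in\K$. So by Lemma~\ref{closed} the space $E$ is sequential, and so are
its closed subspaces $Y(K)+C_n$. Lemma~\ref{order} gives $\so(E)=\alpha$.

To see that $E$ is complete, let $z\in\widehat E$ and $\xi<\omega_1$.
Choose a sequence $s$ in $\varphi$ that converges to $j_\xi(z)$ in
$\widehat X_\xi$, and a $\gamma$ with $\xi_\gamma=\xi$ and $s_\gamma=s$.
Since $j_\xi(z)=j_\xi(j_{\gamma+1}(z))$, condition~\ref{s.kill} shows that
$j_\xi(z)\in\varphi$. Hence $j_\xi(z)=j_0(j_\xi(z))=j_0(z)$. So the point
$x=j_0(z)$ of $E$ satisfies $j_\xi(z)=j_\xi(x)$ for all $\xi$, and $z=x$.

The space $E$ is a countable union of finite dimensional subspaces, which
are closed and nowhere dense. So it is not Baire.

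Finally let $\alpha=1$, and enumerate the basis of $\varphi$ as
$\{b_i:i\in\omega\}$. The closure of $\{b_0/i+b_i/k:i,k\geq1\}$ contains
$0$, so this set contains a null sequence. The coordinate functionals are
continuous on $E$, since they are continuous in $\sigma_0$. Therefore
$i\to\infty$ along the sequence, and we may assume that the values of $i$
are distinct. The sum of an infinite subseries would then have infinitely
many nonzero coordinates. Hence no subseries converges.

We have proved the following.

\begin{theorem}\label{small}
Assume CH. For every $1\leq\alpha<\omega_1$ there is a complete sequential
topological vector space of dimension $\aleph_0$ and of sequential order
$\alpha$. In particular, there is a complete Fr\'echet--Urysohn topological
vector space that is not Baire and does not have property $(K)$.
\end{theorem}

\section{A Montel space}
In this section we assume $\diamondsuit$ and use convex approximations.

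The underlying spaces now grow, but each has size $\omega_1$. Replacing
extensions by isomorphic copies, we keep $X_\gamma$ inside
$\varphi\sqcup(\gamma\times\omega_1)$. So all of them lie in the fixed set
$\Omega=\varphi\sqcup(\omega_1\times\omega_1)$. Let $D_\gamma$, for
successor $\gamma$, list the countable subsets of $\Omega$, each
uncountably often. By $\diamondsuit$ there are $i_\delta\in\{0,1\}$ and
$g_\delta:\delta\times\omega\to\Omega$, for limit $\delta<\omega_1$, such
that for every $i\in\{0,1\}$ and every $g:\omega_1\times\omega\to\Omega$
the set
$$
S(i,g)=\{\delta:i_\delta=i,\ g_\delta=g\restriction(\delta\times\omega)\}
$$
is stationary. Put $F^\delta_l=\{g_\delta(\xi,l):\xi<\delta\}$ if
$i_\delta=0$, and $F^\delta_l=\varnothing$ otherwise. Say that $g_\delta$
\emph{codes} $y\in\widehat X_\delta$ if for each $\xi<\delta$ the sequence
$\langle g_\delta(\xi,l):l\in\omega\rangle$ lies in $\varphi$ and converges
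to $j_\xi(y)$ in $\widehat X_\xi$. At most one point is coded.

Build a tower as follows. At a limit $\delta$ with $i_\delta=0$ choose
$P_{\delta+1}$ according to~\ref{t.add}. At all other stages take
refinements, using Lemmas~\ref{mixed} and~\ref{kill}. Arrange
that~\ref{s.sep} holds for each successor $\gamma$ with
$D_\gamma\subseteq X_\gamma$, and that
\begin{enumerate}[resume=cond]
\item\label{c.pre} if $\gamma$ is a successor, then some
$\sigma_{\gamma+1}$-neighborhood is precompact in $\sigma_\gamma$;
\item\label{c.kill} if $i_\delta=1$ and $g_\delta$ codes a point
$y\notin X_\delta$, then $y\notin j_\delta(\widehat X_{\delta+1})$.
\end{enumerate}

The limit $E$ is a separable locally convex space, and \ref{t.sep}
and~\ref{t.add} hold. Every sequence $\langle F_l\rangle$ of nonempty
subsets of $E$ is guessed. Indeed, choose $g$ with
$F_l=\{g(\xi,l):\xi<\omega_1\}$, and take a model $M$ that contains $g$
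and has $M\cap\omega_1\in S(0,g)$. So~\ref{t.guess} holds as well.

\begin{lemma}\label{complete}
The space $E$ is complete.
\end{lemma}
\begin{proof}
Let $z\in\widehat E$. Choose $g:\omega_1\times\omega\to\varphi$ so that
$g(\xi,l)\to j_\xi(z)$ in $\widehat X_\xi$ for every $\xi$. If
$\delta\in S(1,g)$, then $g_\delta$ codes $j_\delta(z)$, and
$j_\delta(z)\in X_\delta$ by~\ref{c.kill}. By the pressing down lemma there
is a $\xi$ such that $j_\delta(z)\in X_\xi$ for uncountably many
$\delta>\xi$. Put $x=j_\xi(z)$. For these $\delta$ we have
$j_\delta(z)=j_\xi(j_\delta(z))=x$. Thus $x\in X_\xi$, and
$j_\delta(z)=j_\delta(x)$ for unboundedly many $\delta$. Hence $z=x$.
\end{proof}

For each $\xi<\omega_1$ fix a closed absolutely convex neighborhood $O_\xi$
in $E$ such that $j_\xi(O_\xi)$ is relatively compact in $\widehat X_\xi$.
To find one, take the closure in $E$ of the neighborhood given
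by~\ref{c.pre} for a successor $\gamma\geq\xi$, and shrink it. That closure
is a neighborhood because $X_\gamma$ is dense in $E$.

The existence of the $O_\xi$ has three consequences. Bounded subsets of $E$
are precompact, and so relatively compact. For any countably many
neighborhoods there is an $O_\xi$ that is absorbed by each of them. Lastly,
$E$ is not metrizable, since otherwise it would have a bounded, and hence a
compact, neighborhood.

The next lemma serves as a substitute for local compactness of $Y(K)$.

\begin{lemma}\label{escape}
Let $F_0\supseteq F_1\supseteq\cdots$ be closed subsets of some $Y(K)$ with
empty intersection. There is a closed neighborhood $V$ such that each
multiple $NV$, $N\geq1$, misses some $F_l$.
\end{lemma}
\begin{proof}
We may assume that all $F_l$ are nonempty. Let $M$ and $\delta$ witness
that $\langle F_l\rangle$ is guessed, and take $K\in M$. Put $V=O_\delta$,
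and suppose that for some $N$ there are points $z_l\in F_l\cap NV$ for all
$l$. Since the $F_l$ decrease, we may pass to a subsequence and assume that
$\langle j_\delta(z_l)\rangle$ converges in $\widehat X_\delta$.

For each $\xi<\delta$ the space $\widehat X_\xi$ is separable and
metrizable. So $M$ contains, as an element and as a subset, a countable
subset of $F_l$ whose image is dense in $j_\xi(F_l)$. It follows that
$F_l^\delta=F_l\cap M$ is dense in $j_\delta(F_l)$. Choose
$x_l\in F^\delta_l$ with $x_l-j_\delta(z_l)\to0$ in $\widehat X_\delta$.
This is a $\sigma_\delta$-Cauchy sequence in $Y_\delta(K)$. By
Lemma~\ref{add} and~\ref{t.add}, some sequence of points $x'_l\in F_l$
converges in $E$. Its limit belongs to every $F_l$, a contradiction.
\end{proof}

For the next two lemmas fix $Y=Y(K)$ and $n\in\omega$. Let $G$ be an
algebraic complement of $Y\cap\varphi$ in $\varphi$, with its finite
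topology. Put $H=G\cap(Y+C_n)$, regarded as a subspace of $G$.

\begin{lemma}\label{product}
The trace of $H$ on each finite dimensional subspace of $G$ is a finite
union of linear subspaces, so $H$ is closed in $G$. Addition is a
homeomorphism of $Y\times H$ onto $Y+C_n$.
\end{lemma}
\begin{proof}
A finite dimensional subspace lies in some $Y(K')\supseteq Y$, so the first
assertion follows from Lemma~\ref{trace}. Addition is a continuous
bijection of $Y\times H$ onto $Y+C_n$. Let $D\subseteq H$ be closed and let
$K\subseteq K'\in\K$. By Lemma~\ref{trace} there is a finite dimensional
$G_0\subseteq G$ with $K'\cap(Y+C_n)\subseteq Y+G_0$. Then
$$
K'\cap(Y+D)=K'\cap\bigl(Y+(D\cap G_0)\bigr),
$$
which is closed. Since $Y+D$ is separable, it is closed by
Lemma~\ref{closed}. So the projection of $Y+C_n$ onto $H$ is continuous.
Subtracting it from the identity, we see that the projection onto $Y$ is
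continuous too.
\end{proof}

\begin{lemma}\label{seq}
The space $Y\times G$ is sequential. Hence so is $Y+C_n$.
\end{lemma}
\begin{proof}
For finite dimensional $G_0\subseteq G$ the space $Y\times G_0$ embeds in
some $Y(K')$, so it is Fr\'echet--Urysohn. We may therefore assume that $G$
has an infinite basis $\{b_i:i\in\omega\}$. Let $A\subseteq Y\times G$ be
sequentially closed with $(0,0)\notin A$. Its traces on the spaces
$Y\times G_0$ are closed. We must find a neighborhood that misses $A$.

A \emph{box} is a set $B=\{\sum_{i<k}t_ib_i:|t_i|\leq2^{-l_i}\}$, where
$k,l_i\in\omega$. For such a box put $B^l=B+[-2^{-l},2^{-l}]b_k$. Call a
pair $(U,B)$ \emph{safe} if $U$ is a closed neighborhood in $Y$, $B$ is a
box, and $U\times B$ misses $A$. For a safe pair consider the sets
$$
F_l=\{y\in U:(\{y\}\times B^l)\cap A\neq\varnothing\}.
$$
They decrease, and by compactness of boxes they are closed and have empty
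intersection. Lemma~\ref{escape} gives a closed neighborhood $V(U,B)$ in
$Y$ such that for every $N\geq1$ there is an $l$ for which
$(U\cap NV(U,B),B^l)$ is safe.

Choose $U_0$ so that $(U_0,B_0)$ is safe, where $B_0=\{0\}$. There are
countably many boxes. So $U_0$ belongs to a countable family $\U$ of closed
neighborhoods in $Y$ that is closed under finite intersections, positive
integer multiples, and the operations $V(\cdot,B)$ wherever they are
defined. Let $O\subseteq U_0$ be a neighborhood in $Y$ that is absorbed by
every member of $\U$.

Suppose that $(U_k,B_k)$ is safe and $O\subseteq U_k\in\U$. Choose an
integer $N\geq1$ with $O\subseteq NV(U_k,B_k)$ and put
$U_{k+1}=U_k\cap NV(U_k,B_k)$. Then choose $B_{k+1}=B_k^l$ so that
$(U_{k+1},B_{k+1})$ is safe. The set $O\times\bigcup_kB_k$ is a
neighborhood in $Y\times G$ that misses $A$. The last assertion follows
from Lemma~\ref{product}.
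\end{proof}

By Lemma~\ref{order} the space $E$ is sequential and $\so(E)=\alpha$.

\begin{lemma}\label{baire}
The space $E$ is Baire.
\end{lemma}
\begin{proof}
We first show that for any dense sets $F_l\subseteq E$ some sequence of
points $x_l\in F_l$ converges. If all the closed sets $Y(K)+C_n$ are
nowhere dense, this is case (b) of Lemma~\ref{select}. Otherwise let
$Y+C_n$ have nonempty interior, with $G$ and $H$ as above. Then $E=Y+G$.
The interior of $Y+C_n$ is invariant under translations by $Y$, so $H$ has
nonempty interior in $G$. By the first assertion of Lemma~\ref{product} we
get $H=G$. So $E$ contains a closed copy of $G$ with its finite topology.
Since $\so(E)<\omega_1$, the remark after Lemma~\ref{lower} shows that $G$
is finite dimensional. Thus $E=Y(K')$ for some $K'$, and case (a) of
Lemma~\ref{select} applies.

By homogeneity it is enough to show that $E$ is not meager. Suppose that
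$E$ is the union of an increasing sequence of closed nowhere dense sets
$Z_l$. Let $Q=\{q_i:i\in\omega\}$ be the rational span of the basis of
$\varphi$. It is dense in $E$, and so is each of the sets
$$
F_l=\{x\in Q:q_i+2^{-l}x\notin Z_l\text{ for all }i\leq l\}.
$$
Take a convergent sequence of points $x_l\in F_l$. Since $E$ is complete
and locally convex, $\Lambda(t)=\sum_lt_lx_l$ defines a continuous linear
map $\Lambda:\ell_1\to E$.

Let $t\in\ell_1$ be rational and finitely supported, say $\Lambda(t)=q_i$,
and let $k\in\omega$. For $l\geq\max(i,k)$, adding $2^{-l}$ to the $l$th
coordinate of $t$ gives a point outside $\Lambda^{-1}(Z_k)$. So the closed
sets $\Lambda^{-1}(Z_k)$ are nowhere dense. They cover $\ell_1$, which is
impossible.
\end{proof}

A Baire locally convex space is barrelled, so $E$ is a Montel space. This
completes the proof of the main result.

\begin{theorem}\label{convex}
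Assume $\diamondsuit$. For every $1\leq\alpha<\omega_1$ there is a
separable, nonmetrizable, complete, Baire, Montel locally convex space $E$
that is sequential with $\so(E)=\alpha$.
\end{theorem}

Together with the models of~\cite{S1} and~\cite{HRG}, the two constructions
settle the problems stated in the introduction.

\begin{theorem}\label{indep}
Each of the following statements is independent of ZFC.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every sequential locally convex space is Fr\'echet--Urysohn or has
sequential order $\omega_1$.
\item Every sequentially complete Fr\'echet--Urysohn topological vector
space is Baire.
\item Every sequentially complete Fr\'echet--Urysohn topological vector
space has property $(K)$.
\end{enumerate}
The same is true if the statements are restricted to complete spaces.
\end{theorem}
\begin{proof}
By Theorems~\ref{small} and~\ref{convex} all three statements fail for
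complete spaces under $\diamondsuit$. By~\cite{S1} it is consistent that no
sequential topological group has order strictly between $1$ and
$\omega_1$, and then (i) holds.

The consistency of (ii) and (iii) is stated in
\cite[Theorems~3.6 and~2.10]{GOR}. Here is a direct argument. Work in the
model of~\cite{HRG}, where every separable Fr\'echet--Urysohn group is
metrizable. Let $X$ be sequentially complete and Fr\'echet--Urysohn. Its
closed separable linear subspaces are metrizable and complete, so $X$ has
property $(K)$. Suppose that $X$ is covered by closed nowhere dense sets
$Z_k$, $k\in\omega$. For each $k$, every point of $X$ is the limit of a
sequence in $X\setminus Z_k$. Closing off under such sequences and under
rational linear combinations gives a countable $\mathbb Q$-linear subspace
$Q$ in which every $Q\setminus Z_k$ is dense. Then the complete metrizable
space $\overline Q$ is meager in itself, a contradiction.
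\end{proof}

In Section~4 only countable sets had to be guessed, because the space was
hereditarily separable. We do not know whether the guessing of uncountable
sets can be avoided in the locally convex case.

\begin{question}
Does CH imply that there is a sequential locally convex space $E$ with
$1<\so(E)<\omega_1$?
\end{question}

Our refinements use arbitrary seminorms that are continuous on the given
compact sets. It is not clear that a restricted class of seminorms would
suffice.

\begin{question}
Is it consistent that there is a sequential nuclear space $E$ with
$1<\so(E)<\omega_1$? Can such a space carry its weak topology?
\end{question}

\end{document}
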